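\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\AST}{\ensuremath{\mathtt{AST}}}
\newcommand{\PAST}{\ensuremath{\mathtt{PAST}}}
\newcommand{\SAST}{\ensuremath{\mathtt{SAST}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\td}{\mathsf{d}}
\newcommand{\iC}{\mathsf{C}}
\newcommand{\iE}{\mathsf{E}}
\newcommand{\iH}{\mathsf{H}}
\newcommand{\cur}{\mathbin{\diamond}}
\newcommand{\inc}{\mathit{inc}}
\newcommand{\push}{\mathit{push}}
\newcommand{\call}{\mathit{call}}
\newcommand{\guard}{\mathit{guard}}
\newcommand{\row}{\operatorname{row}}

\title{Almost-Sure Termination of a Single\\
Probabilistic String Rewrite Rule is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
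\titlerunning{AST of a Single String Rewrite Rule is Undecidable}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Whether termination of a single string rewrite rule is decidable is one of the
oldest open problems in rewriting. We answer the corresponding question for
probabilistic rewriting. Almost-sure termination (\AST) is undecidable for one
string rewrite rule, even if the rule is non-overlapping and chooses uniformly
among three right-hand sides, one of which is empty. The same holds for positive
and for strong \AST, and for every evaluation strategy. The proof translates a
Turing machine into a rule that generates a branching process, and this process
is exactly critical iff the machine does not halt.
\end{abstract}

\section{Introduction}\label{sec:intro}

Probabilistic term rewrite systems (PTRSs) \cite{BG05,ADY20} model randomized
algorithms on algebraic data structures. A PTRS is \emph{almost-surely
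terminating} (\AST) if every evaluation ends with probability~$1$. It is
\emph{positively} \AST{} (\PAST) if every evaluation has finite expected length,
and \emph{strongly} \AST{} (\SAST) if this expected length has a bound that only
depends on the start term.

Kassing and Giesl \cite{KG24} aim to analyze arbitrary PTRSs automatically.
Their annotated dependency pair (ADP) framework proves \AST{} of non-duplicating
PTRSs under all strategies by splitting the task into small sub-problems. For
PTRSs that are non-overlapping and linear, it even suffices to regard innermost
evaluation \cite{KFG24,KG25}. There are also techniques to disprove \AST{} and
\PAST{} by embedding random walks \cite{KNSG26}. None of these techniques can
succeed on all inputs. For general probabilistic programs, \AST{} is
$\Pi^0_2$-complete \cite{KKM19}, and with non-determinism, \PAST{} is
$\Pi^1_1$-complete \cite{MS24}. But these results do not say how small a PTRS
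has to be before one can hope for a decision procedure.

For ordinary rewriting, this question has a long history. Termination is
undecidable for one term rewrite rule \cite{Dau92}, and Matiyasevich and
S\'enizergues \cite{MS05} showed that it is undecidable for three \emph{string}
rewrite rules, i.e., rules where all function symbols are unary. The case of one
string rewrite rule is part of Problem~21 in the RTA list of open problems
\cite{DJK91}. It is decidable for several classes of rules (e.g.,
\cite{Sen96,MG05}) and open in general, see \cite{Der05,Kfo26}.

In this paper, we prove that the probabilistic version of the one-rule problem
is undecidable. More precisely, \AST, \PAST, and \SAST{} are undecidable for
PTRSs that consist of one string rewrite rule
\begin{equation}\label{eq:shape}
  \ell \;\to\; \{\tfrac13:\varepsilon,\;\; \tfrac13:r_1,\;\; \tfrac13:r_2\},
\end{equation}
where $\varepsilon$ is the empty word and $\ell$ does not overlap with itself.
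Such a PTRS is non-overlapping, linear, and non-erasing, so it satisfies the
syntactic restrictions of \cite{KG24,KFG24,KG25}. Its runtime does not depend on
the strategy. So in contrast to the undecidability result for recursive Markov
decision processes \cite{EY15}, the hardness is not caused by a scheduler.

One cannot obtain our result by assigning probabilities to the three rules of
\cite{MS05}. There, the left-hand sides inspect the word and select the rule
that is needed. A rule of the form \eqref{eq:shape} has one left-hand side, and
the right-hand side is drawn without regard to the context. Hence, a prescribed
computation of length $n$ is only followed with probability $3^{-n}$. Moreover,
\AST{} refers to all start words, including those that encode nothing.

We construct a rule where an attempt to simulate a Turing machine breaks down
after the first wrong random choice, but where attempts also launch new
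attempts. If the machine runs forever, then every attempt launches
\emph{exactly one} new attempt on average, no matter what the machine computes.
If the machine halts, then this average changes by a tiny amount, and we can
choose the sign of the change. The dichotomy for branching processes turns this
change into a qualitative difference. Using critical branching in this way is
familiar from recursive Markov models \cite{EY09,EY15}, and storing a whole
program in one long word is an idea that is also used in \cite{MS05,Nea15}. Our
contributions are a universal simulation with a common left-hand side for all
three right-hand sides, and a way to make it branch with mean exactly $1$
without adding a fourth right-hand side.

After the preliminaries in Sect.~\ref{sec:prelim}, Sect.~\ref{sec:machine}
introduces a simple stack machine and shows that it is universal. In
Sect.~\ref{sec:rule} we translate this machine into one rule, and in
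Sect.~\ref{sec:ast} we determine the termination behavior of that rule. We
conclude in Sect.~\ref{sec:conclusion}. All proofs are given in
App.~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic String Rewriting}

A word $x_1\cdots x_n$ over a finite alphabet stands for the term
$x_1(\cdots x_n(y)\cdots)$ with a variable $y$. A \emph{probabilistic string
rewrite rule} has the form $\ell\to\{p_1:r_1,\ldots,p_k:r_k\}$ for words
$\ell\neq\varepsilon$ and $r_1,\ldots,r_k$, and positive numbers $p_i$ with
sum~$1$. We only regard PTRSs with one such rule. A \emph{redex} in a word is an
occurrence of $\ell$, and a word without redexes is a \emph{normal form}. A
rewrite step at a redex turns $X\ell Y$ into $Xr_iY$ with probability $p_i$. We
call $r_i$ the \emph{outcome} of the step.

As in \cite{KG24}, evaluations are represented by \emph{rewrite sequence trees}
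(RSTs). The root of an RST is a start word, and the successors of an inner node
are the $k$ results of one rewrite step. So depending on the history, an RST
selects a redex or stops, and its number of steps is a random variable with
values in $\mathbb{N}\cup\{\infty\}$. A PTRS is \AST{} if this number is almost
surely finite in every RST, \PAST{} if it has finite expectation in every RST,
and \SAST{} if for each start word, these expectations are bounded. Clearly,
\SAST{} implies \PAST, and \PAST{} implies \AST.

The word $\ell$ is \emph{unbordered} if none of its non-empty proper prefixes is
also a suffix. This means that the rule is non-overlapping, i.e., different
redexes are always disjoint. An RST is \emph{maximal} if all its leaves are
normal forms. The following lemma is an instance of known results
\cite{Fag22,KG25}. We include its short proof.

\begin{lemma}[Independence of the Strategy]\label{lem:strategy}
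If $\ell$ is unbordered, then the number of steps has the same distribution in
all maximal RSTs with the same start word $X$.
\end{lemma}

Let $\tau(X)$ be a random variable with this distribution. Every RST can be
extended to a maximal one. Thus, the rule is \AST{} iff all $\tau(X)$ are almost
surely finite, and it is \PAST{} iff it is \SAST{} iff $\EE\,\tau(X)<\infty$ for
all $X$. Nothing changes if one only allows innermost or leftmost-innermost
steps.

\subsection{Branching Processes}

In a \emph{Galton--Watson tree}, the numbers of children of the nodes are
independent, identically distributed, and finite. We use the following
classical result.

\begin{theorem}[Galton--Watson Trees {\cite[Ch.~I]{AN72}}]\label{thm:gw}
Consider a Galton--Watson tree where a node has $\mu$ children on average, and
has no child with positive probability. If $\mu<1$, then the expected size of
the tree is $\frac{1}{1-\mu}$. If $\mu=1$, then the tree is almost surely
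finite, but its expected size is infinite. If $\mu>1$, then the tree is infinite
with positive probability.
\end{theorem}

\section{Table Machines}\label{sec:machine}

Our rule will simulate a machine that has a stack of numbers and one fixed
program, called its table. The machine can push numbers and it can call a suffix
of its table. It has no tests, and it has no instruction to return from a call.

\begin{definition}[Table Machine]\label{def:machine}
The \emph{instructions} $\iC$, $\iH$, $\iE$ have the \emph{costs} $2$, $4$, $6$,
respectively. A \emph{program} is a sequence of instructions, and its cost is
the sum of their costs. A \emph{table} of \emph{width} $N$ is a program
$T=T_mT_{m-1}\cdots T_1$ that begins with $\iE$ and ends with $\iC$, where every
\emph{block} $T_n$ has the cost $2N$.

A \emph{configuration} $(\sigma,P)$ consists of a stack
$\sigma\in\{0,\ldots,2m\}^*$, whose top is on the right, and a program $P$. The
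\emph{run} of $T$ starts in $(\varepsilon,T)$ and applies the following
transitions as long as possible:
\[
\begin{array}{r@{\;\;}c@{\;\;}l@{\qquad}l}
(\varepsilon,\;\iE P) &\vdash& (0,\;P)\\
(\sigma\, i,\;\iE P) &\vdash& (\sigma\,(i{+}1)\,0,\;P) & \text{if } i<2m\\
(\sigma\,(2n),\;\iC P) &\vdash& (\sigma,\;T_n\cdots T_1P) &
  \text{if $\sigma\neq\varepsilon$ and $P$ begins with $\iC$ or $\iE$}
\end{array}
\]
\end{definition}

So $\iE$ extends the stack and $\iC$ performs a call, whereas $\iH$ only serves
to end the run. Note that the stack is only empty at the start, and that the
final $\iC$ of the initial program is never executed.

\begin{example}\label{ex:macros}
The program $\inc=\iE\iC$ adds $1$ to the top entry, because a call of $0$
inserts the empty program. For $x\geq1$, the program
$\push(x)=\iE\,\inc^{2x-1}$ adds $1$ to the top entry and then pushes $2x-1$.
The next $\push$ or $\inc$ completes this entry to $2x$. If the top entry is
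$2x$, then $\call(q)=\inc^{2q}\,\iC$ removes it and starts the program
$T_{x+q}\cdots T_1$.
\end{example}

Thus, $\call(q)$ selects a block depending on a state $q$ and a stack symbol
$x$. If that block begins with another call, then we obtain a finite transducer
that walks down the stack and pushes its output on the way back. The difficulty
is that after the selected block, all later blocks are executed as well. We
redirect their calls to a harmless part of the table, and let the next pass of
the transducer filter out the symbols that they push.

\begin{theorem}[Universality of Table Machines]\label{thm:universal}
Given a Turing machine $\M$, one can compute an odd number $N\geq7$ and two
tables $T^+$ and $T^-$ of width $N$ with the same number of blocks, such that:
\begin{itemize}
\item[(a)] If $\M$ does not halt on the empty tape, then both runs are infinite.
\item[(b)] If $\M$ halts on the empty tape, then the run of $T^+$ ends with a
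  program of the form $\iC\iH P$, and the run of $T^-$ ends with a program of
  the form $\iH P$.
\end{itemize}
\end{theorem}

\section{From Table Machines to One Rule}\label{sec:rule}

In this section we fix a table $T=T_m\cdots T_1$ of odd width $N\geq7$.

\subsection{The Rule}

We use the alphabet $\{\ta,\tb,\tc,\td\}$ and the words
\begin{gather*}
\bar g=\tc,\qquad \bar f=\ta^{N-6}\tb\tc,\qquad \bar t=\ta^{N-4}\tb\tc,\qquad
\bar h=\td\,\ta^{N-4}\tb\tc,\\
v=\bar g\,\bar f\,\bar h,\qquad w=\tb\tc\tc\,v\,v,\qquad \ell=\ta^N w .
\end{gather*}
So written out, the left-hand side is
\begin{equation}\label{eq:ell}
\ell\;=\;\ta^N\;\tb\tc\tc\tc\;\ta^{N-6}\,\tb\tc\td\;\ta^{N-4}\,\tb\tc\tc\;
\ta^{N-6}\,\tb\tc\td\;\ta^{N-4}\,\tb\tc .
\end{equation}
The four barred words are suffixes of $\ell$. Let $g,f,t,h$ be the complementary
prefixes, i.e., $\ell=g\bar g=f\bar f=t\bar t=h\bar h$. Then $h$ ends with
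$\tc$, and
\[
t=h\,\td,\qquad f=t\,\ta^2,\qquad g=t\,\ta^{N-4}\tb .
\]
Let $f'$ be the word with $f=\ta^Nf'$. We identify the instruction of cost
$\kappa$ with the word $\ta^{N-\kappa}w$, so that programs become words. An
instruction is a copy of $\ell$ that lacks as many letters $\ta$ as it costs.
Note that $\iE=\bar f\,\tc\,vv$, and that $\iH$ is the only instruction that
begins with $\bar t$.

\begin{definition}[The Rule of a Table]\label{def:rule}
The PTRS $\R_T$ consists of the rule
$\ell\to\{\frac13:r_0,\;\frac13:r_1,\;\frac13:r_2\}$, where
\[
r_0=\varepsilon,\qquad r_1=f'\,\ta^{2mN}f\,S\,S\,g,\qquad r_2=\bar t\,T,
\qquad\text{and}\quad S=h\,f\,t\,\ell\,\ta^{N-4}\tb .
\]
The two copies of $S$ in $r_1$ are called \emph{sites}, and $Z=h\,f\,\ell\,T$ is
the \emph{seed}.
\end{definition}

The stack will be stored to the left of a redex and the program to its right.
The outcome $r_0$ cancels a piece of the stack against a piece of the program,
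$r_1$ extends the stack, and $r_2$ inserts the table. The sites are not needed
for the simulation. Their purpose is to produce new seeds.

\subsection{Moves and Successors}

We write $X\cur Y$ for the word $X\ell Y$ with the displayed redex marked. If
this redex is replaced by a word $r$, then the \emph{successors} are those
redexes of $XrY$ that lie neither within $X$, nor within $r$, nor within $Y$.

\begin{lemma}[Successors]\label{lem:succ}
The word $\ell$ is unbordered. The words $r_1$ and $Z$ only contain the redexes
displayed in Def.~\ref{def:rule}, and $r_2$ contains none. If the marked redex
of $X\cur Y$ is replaced by $r$, then the successors are exactly the following.
\begin{itemize}
\item[(0)] For $r=r_0$: one successor if $\ell=\alpha\bar\alpha$ for a non-empty
  suffix $\alpha$ of $X$ and a non-empty prefix $\bar\alpha$ of $Y$.
\item[(1)] For $r=r_1$, and more generally for every word $r=f'\ta^NUg$: one
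  successor if $Y$ begins with $\tc$, and one if $X$ ends with $t\,\ta^{N-4}$.
\item[(2)] For $r=r_2$: one successor if $X$ ends with $t$.
\end{itemize}
For all $X$ and $Y$, the three cases together yield at most two successors.
\end{lemma}

Whenever $r_1$ is inserted, we immediately rewrite the redexes in its sites.

\begin{definition}[Resolving, Move]\label{def:move}
To \emph{resolve} a copy of $r_1$, we perform one rewrite step in each of its
two sites. Depending on the outcome, a site becomes
\begin{itemize}
\item[(0)] the word $hfg$, in which case it is \emph{intact},
\item[(1)] the word $hft\,r_1\,\ta^{N-4}\tb$, and then we also resolve this new
  copy of $r_1$, or
\item[(2)] the word $Z\,\ta^{N-4}\tb$. This copy of $Z$ is a \emph{child}, and
  we do not rewrite it yet.
\end{itemize}
A \emph{move} at a redex is a rewrite step at this redex, followed by resolving
the inserted word if the outcome is $r_1$.
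\end{definition}

\begin{lemma}[Moves]\label{lem:move}
Resolving $r_1$ ends almost surely. The result is a word
$f'\ta^{2mN}f\,S_1S_2\,g$ whose redexes all lie in children. The resolved sites
$S_1,S_2$ are intact independently with probability $\frac13$. Both end with
$\tb$, and if $S_i$ is not intact, then no word $XS_i$ ends with a non-empty
prefix of $\ell$. On average, a move takes $3$ rewrite steps and creates
$\frac23$ children.
\end{lemma}

\subsection{Simulation}

A marked redex is a \emph{dead end} if a move at it has no successor, whatever
the outcome is. The next lemma lists all moves that the simulation needs.

\begin{lemma}[Moves of the Simulation]\label{lem:table}
Let $X,Y$ be words, $P$ a non-empty program, $K$ an instruction of cost
$\kappa$, $k\geq0$ an even number, and $S_i$ a resolved site. In each of the
following lines, a move with the given outcome has exactly the given successor.
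\[
\begin{array}{l@{\qquad}l@{\qquad}c@{\qquad}l}
& \text{marked word} & \text{outcome} & \text{successor}\\ \hline
\mathrm{(C1)} & Xf\cur\iC P & r_0 & Xt\cur P\\
\mathrm{(C2)} & Xt\cur P & r_2 & X\cur TP\\
\mathrm{(C3)} & Xf\ta^{k+\kappa}\cur KP & r_0 & Xf\ta^{k}\cur P\\
\mathrm{(E1)} & Xf\cur\iE P & r_0 & X\cur\tc\,vvP\\
\mathrm{(E2)} & X\cur\tc\,vvP & r_1 & Xf'\ta^{2mN}fS_1S_2\cur vvP\\
\mathrm{(G)}  & XS_i\cur\bar g\bar fY & r_0 & Xhf\cur\bar fY\\
\mathrm{(E3)} & Xf\cur\bar fY & r_0 & X\cur Y\\
\mathrm{(E4)} & Xh\cur\bar hY & r_0 & X\cur Y
\end{array}
\]
In {\rm(C2)} we require that $P$ begins with $\iC$ or $\iE$. In {\rm(E2)} we
require that $X=h$ or that $X$ ends with $\ta^N$. In all lines but {\rm(G)}, the
other two outcomes have no successor. In {\rm(G)}, the outcome $r_0$ has the
given successor if $S_i$ is intact and none otherwise, $r_2$ has no successor,
and $r_1$ has exactly one, which is a dead end.
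\end{lemma}

We encode stacks by $\langle\varepsilon\rangle=hf$ and, for $k\geq1$,
\[
\langle i_1\cdots i_k\rangle\;=\;
hf'\;\ta^{(2m-i_1)N}f\;\cdots\;\ta^{(2m-i_k)N}f .
\]
A configuration $(\sigma,P)$ is encoded by $\langle\sigma\rangle\cur P$. In
particular, the seed $Z$ encodes the start configuration $(\varepsilon,T)$.

\begin{lemma}[Simulation]\label{lem:sim}
If $(\sigma,P)\vdash(\sigma',P')$, then $\langle\sigma\rangle\cur P$ is turned
into $\langle\sigma'\rangle\cur P'$ by the following lines of
Lemma~\ref{lem:table}.
\begin{itemize}
\item For $\iE$: {\rm(E1), (E2), (G), (E3), (E4), (G), (E3), (E4)}, provided
  that both sites created by {\rm(E2)} are intact.
\item For $\iC$ with the top entry $2n$: {\rm(C1), (C2)}, and then {\rm(C3)}
  once for every instruction of $T_m\cdots T_{n+1}$.
\end{itemize}
Moreover, $Xf\cur\iH P$ is a dead end, whereas for $Xt\cur\iH P$, both $r_0$ and
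$r_2$ have a successor and $r_1$ has none.
\end{lemma}

\section{Undecidability of Almost-Sure Termination}\label{sec:ast}

Now let $T$ be one of the tables $T^+,T^-$ of Thm.~\ref{thm:universal}. By
Lemma~\ref{lem:sim}, the run of $T$ determines a sequence of lines of
Lemma~\ref{lem:table}, which we call the \emph{main path}. If $\M$ does not
halt, then the main path is infinite. Otherwise, it leads to a \emph{final word}.
For $T^-$, the final word has the form $Xf\cur\iH P$. For $T^+$, we append one
more line (C1), so that the final word has the form $Xt\cur\iH P$.

\begin{definition}[Attempt]\label{def:attempt}
An \emph{attempt} starts with a move at the redex of $Z$. As long as the last
move has a successor, it continues with a move at this successor. For $T^+$, we
stop the attempt after a move at a successor of the final word.
\end{definition}

By Lemmas~\ref{lem:table} and~\ref{lem:sim}, there is never a choice between
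several successors. An attempt usually stays on the main path with probability
$\frac13$, which suggests that it makes $1+\frac13+\frac19+\cdots=\frac32$ moves
on average. In (G), however, it only stays with probability $\frac19$, because
the site must be intact. How often and when this happens depends on the
computation of $\M$. This is the reason for the dead end in (G). The additional
move at the dead end compensates the loss exactly, since
\[
1+\tfrac13+\tfrac19\cdot\tfrac32\;=\;1+\tfrac13\cdot\tfrac32\;=\;\tfrac32 .
\]

\begin{lemma}[Mean Number of Children]\label{lem:mean}
An attempt has a finite expected number of rewrite steps, and with positive
probability it creates no child. Let $\mu$ be its expected number of children.
If $\M$ does not halt, then $\mu=1$. If $\M$ halts and $\pi>0$ is the
probability of reaching the final word, then $\mu=1+\frac{\pi}{9}$ for $T^+$ and
$\mu=1-\frac{\pi}{3}$ for $T^-$.
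\end{lemma}

Every child is a copy of $Z$ and starts an attempt of its own. So the attempts
form a Galton--Watson tree, and Thm.~\ref{thm:gw} determines the behavior of the
start word $Z$. For arbitrary start words, we use the last statement of
Lemma~\ref{lem:succ}. Apart from its children, a move creates at most $\frac23$
new redexes on average, in every context. Hence, if $Z$ terminates almost
surely, then so does every word.

\begin{theorem}[Halting and Almost-Sure Termination]\label{thm:main}
Given a Turing machine $\M$, one can compute two PTRSs $\R^+=\R_{T^+}$ and
$\R^-=\R_{T^-}$, each consisting of one rule of the form \eqref{eq:shape} over
four letters with unbordered $\ell$, such that:
\begin{itemize}
\item[(a)] If $\M$ does not halt on the empty tape, then $\R^+$ and $\R^-$ are
  \AST, but not \PAST.
\item[(b)] If $\M$ halts on the empty tape, then $\R^+$ is not \AST, and $\R^-$
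  is \SAST{} with $\EE\,\tau(X)\in O(|X|)$.
\end{itemize}
\end{theorem}

\begin{corollary}[Undecidability for One Rule]\label{cor:main}
For PTRSs that consist of one non-overlapping string rewrite rule of the form
\eqref{eq:shape}, \AST{} is $\Pi^0_1$-hard, and \PAST{} and \SAST{} are
$\Sigma^0_1$-hard. This holds for full, innermost, and leftmost-innermost
rewriting, and it also holds if one only regards one given start word. Moreover,
\PAST{} and \SAST{} remain undecidable if the rule is promised to be \AST.
\end{corollary}

In particular, the rules of this form that are \AST{} are not recursively
enumerable, and neither are those that are not \PAST. So no sound calculus with
algorithmically checkable proofs is complete for proving \AST{} of one rule, or
for disproving \PAST{} of one rule. This applies to every extension of the ADP
framework \cite{KG24} by effective processors, and to every effective extension
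of the techniques in \cite{KNSG26}.

\section{Conclusion}\label{sec:conclusion}

We showed that \AST, \PAST, and \SAST{} are undecidable for one probabilistic
string rewrite rule. Thus, undecidability needs neither several rules, nor
overlaps, nor duplication of variables, nor symbols of arity greater than one.
The following table summarizes the situation for one string rewrite rule.

\begin{center}
\begin{tabular}{|c|l|}
\hline
\;Number of outcomes\; & \;\AST, \PAST, \SAST\\
\hline\hline
$1$ & \;open (the classical one-rule problem)\;\\ \hline
$2$ & \;open (includes the classical problem)\;\\ \hline
$3$ or more & \;undecidable (Cor.~\ref{cor:main})\\ \hline
\end{tabular}
\end{center}

Our proof uses all three outcomes, so it does not settle the first two cases.
We also do not know the exact degree of undecidability. For non-overlapping
rules with rational probabilities, Lemma~\ref{lem:strategy} places \AST{} in
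$\Pi^0_2$, whereas our lower bound is $\Pi^0_1$.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof for Sect.~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:strategy}]
We show by induction on $n$ that the probability of performing at most $n$ steps
has the same value $P_n(X)$ in all maximal RSTs with the start word $X$. This is
clear if $n=0$ or if $X$ is a normal form. Otherwise, consider an RST whose
first step is at the redex $\rho$ and has the results $X_1,\ldots,X_k$. By the
induction hypothesis, the probability in question is $\sum_ip_iP_{n-1}(X_i)$. It
remains to show that we get the same value for any other redex $\rho'$ of $X$.

As $\rho$ and $\rho'$ are disjoint, $\rho'$ is still present in all $X_i$, and
vice versa. So for $n=1$, both values are $0$. For $n\geq2$, the induction
hypothesis allows us to compute $P_{n-1}(X_i)$ by rewriting $\rho'$ first. Hence
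both values are equal to $\sum_{i,j}p_ip_jP_{n-2}(X_{ij})$, where $X_{ij}$
results from $X$ by replacing $\rho$ by $r_i$ and $\rho'$ by $r_j$. \qed
\end{proof}

\subsection{Proof for Sect.~\ref{sec:machine}}

\begin{proof}[of Thm.~\ref{thm:universal}]
We first express $\M$ by an iterated transducer, then define the tables, and
finally analyze their runs.

\medskip\noindent\textbf{1. Rows.}
Let $\Delta$ consist of the tape symbols of $\M$ and of the pairs of a state and
a tape symbol, and let $B\in\Delta$ be the blank. As usual, a step of $\M$ is
given by a function $\psi:\Delta^3\to\Delta$ with $\psi(B,B,B)=B$, which
computes the new content of a cell from the cell and its two neighbors. Let
$\Gamma=\Delta^2$, $\Box=(B,B)$, and
$\varphi((x,y),(x',y'))=(\psi(x,y,x'),\psi(y,x',y'))$. For a non-empty word over
$\Gamma$, define
\[
\Phi(z_1\cdots z_k)\;=\;\Box\;\varphi(z_1,z_2)\cdots\varphi(z_{k-1},z_k)\;
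\varphi(z_k,\Box).
\]
If $W\in\Gamma^+$ begins with $\Box$ and spells a configuration of $\M$ (with
blanks outside), then $\Phi(W)$ begins with $\Box$ and spells the next
configuration. Let $W_0=\Box z_0$ spell the start configuration. A letter of
$\Gamma$ is \emph{halting} if it contains a halting state. Then $\M$ halts iff
some $\Phi^i(W_0)$ contains a halting letter.

\medskip\noindent\textbf{2. The transducer.}
Let $A=\Gamma\uplus\{\circ,\sharp,\bullet_1,\bullet_2\}$, where $\bullet_1$ and
$\bullet_2$ are called \emph{fillers}. For $X\in A^*$, we obtain
$\row(X)\in\Gamma^*$ by deleting all fillers and then keeping exactly those
letters of $\Gamma$ that directly follow a $\sharp$.

The transducer has the states $(\Gamma\cup\{\circ\})\times\Gamma$ and one
further state $q_{\mathrm{halt}}$. Its initial state is
$q_{\mathrm{in}}=(\circ,\Box)$. When it reads $x\in A$ in the state $q$, its
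next state and its output are
\[
\delta(q,x)=
\begin{cases}
((x,z'),\;\circ) & \text{if $q=(z,z')$ and $x\in\Gamma\cup\{\circ\}$,}\\
((\circ,z),\;\varphi(z,z')) &
  \text{if $q=(z,z')$, $x=\sharp$, and $z\in\Gamma$ is not halting,}\\
(q_{\mathrm{halt}},\;\circ) &
  \text{if $q=(z,z')$, $x=\sharp$, and $z\in\Gamma$ is halting,}\\
(q,\;\circ) & \text{otherwise.}
\end{cases}
\]
It reads $X$ from right to left. When started in $q_{\mathrm{in}}$, the first
component of its state is the last non-filler read if that letter is in
$\Gamma$, and $\circ$ otherwise. The second component is the last letter of
$\row(X)$ that was found, or $\Box$ if there is none yet. Hence, if $\row(X)$ is
not empty, then:
\begin{quote}
$(*)$ The transducer ends in $q_{\mathrm{halt}}$ iff $\row(X)$ contains a
halting letter. Otherwise, its outputs from $\Gamma$, listed from left to right
and preceded by $\Box$, form $\Phi(\row(X))$.
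\end{quote}

\noindent\textbf{3. The tables.}
Identify the states with $0,\ldots,s-1$, where $q_{\mathrm{halt}}=s-1$ and
$s\geq2$. Identify the letters of $A$ with $2s,3s,\ldots,(|A|+1)s$, where
$\bullet_1=2s$ and $\bullet_2=3s$. Let $\bot=(|A|+2)s$ and $m=\bot+s+1$. Every
$n$ with $2s\leq n<\bot$ is uniquely of the form $x+q$ for a letter $x$ and a
state $q$, and we set $(q_n,y_n)=\delta(q,x)$. In addition to the programs of
Example~\ref{ex:macros}, let
\[
\guard(q)=\iE\;\inc^{4s-2}\;\iE\;\inc^{2(s-q)} .
\]
Let $G_n=\guard(q_n)$ for $2s\leq n<\bot$, and let $G_{2s-1}$ be empty. The
blocks are
\[
\begin{array}{l@{\;}c@{\;}l@{\qquad}l}
T_m &=& F\;\push(\bot)\,\push(\sharp)\,\push(\Box)\,\push(\sharp)\,
        \push(z_0)\;\inc\\
T_{m-1} &=& \call(q_{\mathrm{in}})\;\push(m-1)\;\inc\;\iC\;F\\
T_{m-2} &=& \iC\,\iH\,F \text{ in } T^+,\text{ and }\iH\,\iC\,F\text{ in }T^-\\
T_\bot &=& F\;\push(\bot)\,\push(\sharp)\,\push(\Box)\;G_{\bot-1}\\
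T_n &=& \call(q_n)\;\push(y_n)\;F\;G_{n-1} & \text{for } 2s\leq n<\bot\\
T_{s+1} &=& \push(\sharp)\;F\\
T_n &=& F & \text{for all other } n.
\end{array}
\]
Here, each $F$ is a non-empty sequence of programs $\push(\bullet_1)$ and
$\push(\bullet_2)$, chosen such that the block has the cost $2N$. This is
possible for all sufficiently large $N$. Indeed, the remaining parts of the
blocks have even costs that do not depend on $N$, and the two programs have the
costs $2(16s-1)$ and $2(24s-1)$, where $16s-1$ and $24s-1$ are coprime. So a
suitable odd $N\geq7$ can be found by search. Both tables begin with $\iE$ and
end with $\iC$.

\medskip\noindent\textbf{4. Running through the later blocks.}
For a non-empty sequence $X=x_1\cdots x_k$ of positive numbers, let $[X]$ be the
stack $(2x_1)\cdots(2x_k)$, and let $[X]'$ be this stack with its top entry
decreased by $1$. Then $\push(x)$ turns $\sigma[X]'$ into $\sigma[Xx]'$, and
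$\inc$ turns $\sigma[X]'$ into $\sigma[X]$. We postpone the side conditions of
Def.~\ref{def:machine} to the end of the proof.

The program $\guard(q)$ turns $\sigma[X]'$ into
$\sigma[X\bullet_1]'\,(2s-2q)$. A subsequent $\call(q)$ raises the top entry to
$2s$, removes it, and executes $T_s\cdots T_1$, which only pushes fillers. So
$\guard(q)\,\call(q)$ turns $\sigma[X]'$ into $\sigma[XV]'$ for a word $V$ of
fillers.

Call a word over $A$ \emph{junk} if it contains exactly one $\sharp$, and this
$\sharp$ is only followed by fillers. For $2s-1\leq n<\bot$, the program
$G_nT_n\cdots T_1$ consists of the pieces $\guard(q_j)\,\call(q_j)\,\push(y_j)\,F$
for $j=n,\ldots,2s$, followed by $T_{2s-1}\cdots T_1$. As $y_j\neq\sharp$, we
obtain:
\begin{quote}
$(**)$ $G_nT_n\cdots T_1$ turns $\sigma[X]'$ into $\sigma[XJ]'$ for a junk word
$J$.
\end{quote}

\noindent\textbf{5. One pass of the transducer.}
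Call a stack a \emph{base} if it ends with $[\bullet_1]$ or $[\bullet_2]$. Let
$X=x_1\cdots x_k\in A^*$. Suppose that the transducer, started in a state $q$,
reads $X$ from right to left, outputs $o_i$ for $x_i$, and ends in the state
$q^*$. We claim the following for the execution of $\call(q)$ on the stack
$\sigma[\bot X]$, where $\sigma$ is a base. If $q^*=q_{\mathrm{halt}}$, then the
execution reaches the beginning of $T_{m-2}$. Otherwise, it is completed with
the stack
\begin{equation}\label{eq:pass}
\sigma'\,[\bot\;\sharp\,\Box\;J_0\;o_1\,J_1\;\cdots\;o_k\,J_k]'
\end{equation}
for a base $\sigma'$ and junk words $J_0,\ldots,J_k$.

We use induction on $k$. For $k=0$, the call starts $T_{\bot+q}\cdots T_1$ on
the stack $\sigma$. If $q=q_{\mathrm{halt}}$, then $\bot+q=m-2$. Otherwise,
$T_{\bot+q}\cdots T_\bot$ first pushes at least one filler and then $\bot$,
$\sharp$, and $\Box$. (It also adds $1$ to the top entry of $\sigma$, which is
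never used again.) By $(**)$, the remaining program
$G_{\bot-1}T_{\bot-1}\cdots T_1$ pushes junk.

For $k>0$, the call starts $T_n\cdots T_1$ on $\sigma[\bot x_1\cdots x_{k-1}]$,
where $n=x_k+q$. The block $T_n$ begins with $\call(q_n)$, to which the
induction hypothesis applies. If this call is completed, then $T_n$ pushes
$y_n=o_k$ and fillers, and $G_{n-1}T_{n-1}\cdots T_1$ pushes junk by $(**)$.
Since fillers followed by junk are junk, the claim follows.

\medskip\noindent\textbf{6. The whole run.}
The block $T_m$ turns the empty stack into $\sigma_0[\bot X_0]$ for a base
$\sigma_0$ and $X_0=\sharp\Box\sharp z_0$, so that $\row(X_0)=W_0$. Suppose that
$T_{m-1}$ is started on $\sigma_i[\bot X_i]$, where $\sigma_i$ is a base and
$\row(X_i)=\Phi^i(W_0)$.

If this row contains a halting letter, then by $(*)$ and Step~5 the run reaches
the beginning of $T_{m-2}$, where it ends as stated in (b). Otherwise,
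$\call(q_{\mathrm{in}})$ yields a stack $\sigma_{i+1}[\bot X_{i+1}]'$ of the
form \eqref{eq:pass}. If we ignore fillers, then the letters that directly
follow a $\sharp$ in $X_{i+1}$ are exactly $\Box,o_1,\ldots,o_k$. So $(*)$
implies $\row(X_{i+1})=\Phi^{i+1}(W_0)$. Now $\push(m-1)\,\inc\,\iC$ starts
$T_{m-1}$ again, on the stack $\sigma_{i+1}[\bot X_{i+1}]$. By Step~1, this
proves (a) and (b).

It remains to check the side conditions of Def.~\ref{def:machine}. No entry in
this run exceeds $2(m-1)$, and the bottom entry is never removed. The program
never runs out, since the final $F$ of $T_{m-1}$ is never executed. The only
$\iH$ is in $T_{m-2}$, and this block is only entered by the call that ends the
run. So every executed $\iC$ is followed by $\iC$ or $\iE$. \qed
\end{proof}

\subsection{Proofs for Sect.~\ref{sec:rule}}

We use the following facts, which can be read off from \eqref{eq:ell}.
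\begin{itemize}
\item[(F1)] $\ta^N$ occurs in $\ell$ only at the beginning, and it occurs
  neither in a program nor in $r_2$.
\item[(F2)] Every prefix of $\ell$ that is not a power of $\ta$ begins with
  $\ta^N\tb$. By (F1), a word has at most one such prefix of $\ell$ as a suffix.
\item[(F3)] In $\ell$, every $\tc$ is preceded by $\tb$ or $\tc$.
\end{itemize}

\begin{proof}[of Lemma~\ref{lem:succ}]
A non-empty suffix of $\ell$ ends with $\tc$. If it is also a prefix, then it is
$\ell$ by (F2). So $\ell$ is unbordered.

Every redex begins with $\ta^N\tb$, and hence $r_2$ has none. In $r_1$ and $Z$,
the word $\ta^N\tb$ only occurs at the beginning of the displayed factors $f$,
$h$, $t$, $\ell$, and $g$. Each displayed $f$, $h$, and $t$ is followed by
$\ta^N$, and thus not by $\bar f$, $\bar h$, or $\bar t$. The factor $g$ is at
the end of $r_1$. So there are no further redexes.

Since redexes are disjoint, at most one of them crosses any given boundary
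between two letters. This proves (0). In (1) and (2) we have $|r|>|\ell|$. So a
successor overlaps $r$ either in a prefix of $r$ that is a proper suffix of
$\ell$, or in a suffix of $r$ that is a proper prefix of $\ell$. We determine
these non-empty overlaps.

In (1), $r$ ends with $g$, whose last letter is $\tb$. By (F2), $g$ is the only
overlap at the right end, and it is completed to $\ell$ by $\tc$. At the left
end, $r$ begins with $\tb\tc\tc\tc$. Of the words $\tb$, $\tb\tc$, and
$\tb\tc\tc$, only $\tb\tc$ is a suffix of $\ell$. The only suffix of $\ell$ that
begins with $\tb\tc\tc\tc$ is $w=f'\bar f$, and this is no prefix of
$r=f'\ta^NUg$. So $\tb\tc$ is the only overlap, and it is completed to $\ell$ by
$t\,\ta^{N-4}$.

In (2), $r_2$ ends with $\tc$ and does not contain $\ta^N$. So by (F2) there is
no overlap at the right end. An overlap at the left end ends with $\tc$, and
thus it begins with $\bar t$. Apart from the one at the end, every occurrence of
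$\bar t$ in $\ell$ is followed by $\tc$, whereas $T$ begins with $\ta$. So
$\bar t$ is the only overlap, and it is completed by $t$.

For the last statement, note that $X$ cannot end with both $t$ and
$t\,\ta^{N-4}$. If it ends with neither, then only two possible successors
remain. If it ends with one of them, then its last letter is $\td$ or $\ta$. By
(F3), $Y$ then cannot begin with $\tc$ if there is a successor in (0). So again,
there are at most two. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:move}]
The three cases in Def.~\ref{def:move} follow from $t\,\ta^{N-4}\tb=g$ and
$t\,\bar t=\ell$. The copies of $r_1$ that are resolved form a Galton--Watson
tree with mean $\frac23$. So on average there are $3$ of them, and in particular
their number is almost surely finite. Each copy contributes $2$ steps and on
average $\frac23$ children. Hence, resolving $r_1$ takes $6$ steps and creates
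$2$ children on average. For a move, this gives $1+\frac13\cdot6=3$ steps and
$\frac13\cdot2$ children. A site is intact iff the step in this site has the
outcome $r_0$.

The redex of a site is preceded by $t$ and followed by $\ta^{N-4}\tb\ta$,
because a site is always followed by the letter $\ta$. For the outcome $r_0$,
(F2) only allows $\alpha=t$ in Lemma~\ref{lem:succ}, and $\bar t$ does not
follow. So there is no successor. There is also none for $r_1$, and for $r_2$
the only successor is the redex of the child. Thus, all redexes of the result
lie in children.

Every resolved site ends with $\tb$. So if $XS_i$ ends with a non-empty prefix
$\alpha$ of $\ell$, then by (F1) and (F2), $\alpha$ starts at the last
occurrence of $\ta^N\tb$ in $XS_i$. If $S_i$ is not intact, then it ends with
$g\,\ta^{N-4}\tb$ or with $\ell\,T\ta^{N-4}\tb$, and that occurrence is at the
beginning of this suffix. Both words are longer than $\ell$, so $\alpha$ cannot
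exist. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:table}]
By Lemma~\ref{lem:move}, a move inserts a word to which Lemma~\ref{lem:succ}
applies. We check its conditions for the parts to the left and to the right of
$\diamond$.

\emph{Outcome $r_2$.} The left part only ends with $\td$ in (C2). There, we
obtain $Xt\,\bar t\,TP=X\cur TP$.

\emph{Outcome $r_1$.} The left part never ends with $t\,\ta^{N-4}$. Indeed, $t$
ends with $\td$, and the number of trailing letters $\ta$ in the left part is
even or at least $N$, whereas $N-4$ is odd. The right part only begins with
$\tc$ in (E2) and (G). In these two lines, the successor consists of the final
$g$ of the inserted word and this $\tc$. In (E2), this is the stated successor.
In (G), the successor has the form $X'S_2'\cur\bar fY$ for a resolved site
$S_2'$. Its left part ends with $\tb$ and its right part begins with $\ta$, so
it has no successor for $r_1$ or $r_2$. For $r_0$, Lemma~\ref{lem:move} and (F2)
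only allow $\alpha=g$, but $\bar g=\tc$ does not follow. So it is a dead end.

\emph{Outcome $r_0$.} In (C1), (C3), (E1), (E3), and (E4), we obtain the stated
successor with $\alpha=\ta^2$, $\ta^\kappa$, $f$, $f$, and $h$, respectively. In
(G), we take $\alpha=g$ if $S_i$ is intact. Otherwise, there is no $\alpha$ by
Lemma~\ref{lem:move}. In (C2), (F2) only allows $\alpha=t$, but neither $\iC$
nor $\iE$ begins with $\bar t$. In (E2), the right part begins with $\tc$. If
$X$ ends with $\ta$, then there is no successor by (F3). If $X=h$, then (F2)
only allows $\alpha=h$, but $\bar h$ begins with $\td$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sim}]
Consider a transition for the program $\iE P$, and write
$\langle\sigma\rangle=Xf$. If $\sigma=\varepsilon$, then $X=h$. Otherwise, $X$
ends with $\ta^{(2m-i)N}$ for the top entry $i<2m$. So the requirement of (E2)
holds, and (E1) and (E2) yield $Xf'\ta^{2mN}fS_1S_2\cur vvP$. As
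$v=\bar g\bar f\bar h$, the lines (G), (E3), (E4) cancel an intact site $hfg$
against $v$. After doing this twice, we reach $Xf'\ta^{2mN}f\cur P$. For
$\sigma=\varepsilon$, the left part is $\langle0\rangle$. Otherwise,
$\ta^{(2m-i)N}f'=\ta^{(2m-i-1)N}f$ shows that the entry $i$ has become $i+1$,
and it is followed by the encoding of a new entry $0$.

For a transition from $(\sigma\,(2n),\iC P)$, the lines (C1) and (C2) yield
$\langle\sigma\rangle\,\ta^{2N(m-n)}\cur TP$. Here, $\langle\sigma\rangle$ ends
with $f$, and the exponent is the cost of $T_m\cdots T_{n+1}$. So (C3) removes
the instructions of these blocks one by one, and we reach
$\langle\sigma\rangle\cur T_n\cdots T_1P$.

Finally, $\iH$ begins with exactly $N-4$ letters $\ta$. For $Xf\cur\iH P$, the
only candidates for $\alpha$ are $\ta$, $\ta^2$, and $f$. They require exactly
$N-1$, $N-2$, and $N-6$ letters $\ta$, so $r_0$ has no successor. The conditions
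for $r_1$ and $r_2$ in Lemma~\ref{lem:succ} fail as well. For $Xt\cur\iH P$, the
outcome $r_0$ has a successor since $\iH$ begins with $\bar t$, the outcome
$r_2$ has one since the left part ends with $t$, and $r_1$ has none. \qed
\end{proof}

\subsection{Proofs for Sect.~\ref{sec:ast}}

\begin{proof}[of Lemma~\ref{lem:mean}]
Number the lines of the main path by $0,1,2,\ldots$, and let $\pi_j$ be the
probability that the attempt follows the first $j$ of them. So $\pi_0=1$. We
charge to line $j$ the move at its marked word, and in the case of (G) also the
possible move at its dead end. Let $e_j$ be the expected number of these moves.

If line $j$ is not (G), then Lemma~\ref{lem:table} gives $\pi_{j+1}=\pi_j/3$ and
$e_j=\pi_j$. Now let line $j$ be (G). Whether its site is intact has no
influence on the earlier lines, and it is independent of the other site and of
the outcomes of all other moves. So $\pi_{j+1}=\pi_j/9$. The dead end is reached
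iff the outcome is $r_1$, and thus $e_j=\frac43\pi_j$. In both cases we have
\[
e_j=\tfrac32\,(\pi_j-\pi_{j+1}),\qquad\text{and hence}\qquad
e_0+\cdots+e_{j-1}=\tfrac32\,(1-\pi_j).
\]
Let $e$ be the expected total number of moves. If $\M$ does not halt, then the
main path is infinite and $\pi_j\leq3^{-j}$. Thus, $e=\frac32$. If $\M$ halts,
then the final word is reached with a probability $\pi>0$. By
Lemma~\ref{lem:sim}, it is a dead end for $T^-$, so
\[
e=\tfrac32\,(1-\pi)+\pi=\tfrac32-\tfrac{\pi}{2}.
\]
For $T^+$, the move at the final word is followed by one more move with
probability $\frac23$, so
\[
e=\tfrac32\,(1-\pi)+\tfrac53\,\pi=\tfrac32+\tfrac{\pi}{6}.
\]
Whether an $i$-th move is made only depends on the earlier moves, and the random
choices within that move are independent of them. So by Lemma~\ref{lem:move},
the attempt takes $3e$ rewrite steps and creates $\mu=\frac23e$ children on
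average. This gives the stated values. Finally, if the first move has the
outcome $r_2$, then the attempt ends without a child. \qed
\end{proof}

To show that different attempts do not interfere, we call a word \emph{closed}
if it has the form $h\,U\,\iC$ for some word $U$. For example, $Z$ is closed.

\begin{lemma}[Closed Words]\label{lem:closed}
If $W$ is closed, then every redex of $XWY$ that overlaps $W$ lies within $W$.
\end{lemma}

\begin{proof}
As $|W|>|\ell|$, a redex that violates the claim overlaps a prefix or a suffix
of $W$. In the first case, a non-empty proper suffix of $\ell$ is a prefix of
$W$. It ends with $\tc$, so it contains the initial $\ta^N$ of $h$, which
contradicts (F1). In the second case, a non-empty proper prefix of $\ell$ is a
suffix of $W$. It ends with $\tc$, so it begins with $\ta^N$, and its length is
at most $|\ell|-2=|\iC|$. Then $\ta^N$ occurs in $\iC$, which again contradicts
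(F1). \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:main}]
The rules are computable by Thm.~\ref{thm:universal} and Def.~\ref{def:rule},
and $\ell$ is unbordered by Lemma~\ref{lem:succ}. By Lemma~\ref{lem:strategy},
we are free to choose the strategy.

\medskip\noindent\textbf{1. The start word $Z$.}
We perform an attempt on $Z$. By Lemma~\ref{lem:closed}, a child is not touched
by the later moves of this attempt, so its children end up as disjoint factors
$Z$. Then we perform an attempt within each of these factors, and so on, one
generation after the other. Each attempt only depends on its own factor and on
fresh random choices. Thus, the attempts form a Galton--Watson tree whose mean
$\mu$ is given by Lemma~\ref{lem:mean}. Every attempt ends almost surely and has
at least one rewrite step. So by Thm.~\ref{thm:gw}, the rule is not \AST{} if
$\mu>1$, and it is not \PAST{} if $\mu=1$.

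From now on, let $\mu\leq1$. So $\M$ does not halt or $T=T^-$, and an attempt
only ends when its last move has no successor. Then all remaining redexes lie in
its children, by Lemmas~\ref{lem:succ} and~\ref{lem:move}. Moreover, the attempt
never rewrites the initial $h$ or the final $\iC$ of $Z$. Indeed, in all marked
words of the main path and in their dead ends, this $h$ belongs to the left part
and this $\iC$ belongs to the right part.

We claim that if the tree of attempts is finite, then $Z$ is rewritten to a
closed normal form. By induction on the tree, every child is rewritten to a
closed normal form. By Lemma~\ref{lem:closed}, no redex overlaps one of these
words, and there is no redex outside of them. The result still begins with $h$
and ends with $\iC$, which proves the claim.

By Thm.~\ref{thm:gw}, $Z$ therefore reaches a closed normal form almost surely.
If $\mu<1$, then $\EE\,\tau(Z)$ is $\frac{1}{1-\mu}$ times the expected number
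of steps of one attempt, and hence finite.

\medskip\noindent\textbf{2. Arbitrary start words.}
A \emph{full move} is a move, followed by rewriting each of its children to a
closed normal form as in Step~1. It ends almost surely, and its expected number
of steps is $\lambda=3+\frac23\,\EE\,\tau(Z)$, independent of the context. By
Lemmas~\ref{lem:succ}, \ref{lem:move}, and~\ref{lem:closed}, it replaces a redex
by a word without redexes. With probability $\frac13$ each, this word is $r_0$,
a word of the form $f'\ta^NUg$, or $r_2$. So by the last statement of
Lemma~\ref{lem:succ}, a full move removes one redex and creates at most
$\frac23$ new redexes on average.

Starting with any word $X$, we make full moves at the leftmost redex until we
reach a normal form. Let $\nu$ be the number of these full moves, and let $R_j$
be the number of redexes after $\min(j,\nu)$ of them. Then
$\EE R_{j+1}\leq\EE R_j-\frac13\Pr(\nu>j)$. Since $R_j\geq0$ and $R_0\leq|X|$,
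summing over $j$ gives $\EE\,\nu\leq3|X|$. Hence $\tau(X)$ is almost surely
finite, and the rule is \AST. If $\mu<1$, then $\lambda$ is finite and
$\EE\,\tau(X)=\lambda\cdot\EE\,\nu\leq3\lambda|X|$, so the rule is \SAST.

By Lemma~\ref{lem:mean}, we have $\mu=1$ for both rules if $\M$ does not halt.
If $\M$ halts, then $\mu>1$ for $\R^+$ and $\mu<1$ for $\R^-$. This proves (a)
and (b). \qed
\end{proof}

\begin{proof}[of Cor.~\ref{cor:main}]
Halting on the empty tape is $\Sigma^0_1$-complete. By Thm.~\ref{thm:main},
$\R^+$ is \AST{} iff $\M$ does not halt. The PTRS $\R^-$ is always \AST, and it
is \PAST{} iff it is \SAST{} iff $\M$ halts. By Lemma~\ref{lem:strategy}, these
properties do not depend on the strategy. In the proof of Thm.~\ref{thm:main},
the failure of \AST{} and of \PAST{} is witnessed by the computable start word
$Z$. So the same equivalences hold if we only regard this start word. \qed
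\end{proof}

\end{document}
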